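\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\jw}{\mathfrak{j}}
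\newcommand{\br}[1]{\left\langle#1\right\rangle}

\begin{document}
\title[Non--birational Landau--Ginzburg mirrors]{A Fourier--Mukai correspondence for non--birational Landau--Ginzburg mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that once permutation symmetries are allowed, the Landau--Ginzburg mirror of a Calabi--Yau manifold is not unique up to birational equivalence. For each prime $p\geq 5$, the free $\ZZ/p$--quotient of a degree $p$ hypersurface in $\PP^{p-1}$ has two such mirrors, with different fundamental groups. They are birational to dual fibrations in abelian varieties, and their ambient quantum connections are related by analytic continuation. For $p=5$ we show that their derived categories are equivalent. The proof rests on a description of the mirror quintic as a pencil of genus two Jacobians.
\end{abstract}

\maketitle

The Landau--Ginzburg/Calabi--Yau (LG/CY) correspondence treats a Calabi--Yau orbifold and a singularity with a group action as two phases of one theory. Chiodo and Ruan (\cite{ChR}) proved it for the quintic in genus zero. Priddis and Shoemaker (\cite{PS}) proved a version for the mirror quintic, and together with Lee they treated Fermat polynomials with diagonal groups (\cite{LPS}). Proofs for the quintic in all genera have recently been announced (\cite{CCF, GJR}). Mirror symmetry explains these results: the phases sit at special points of a single family of complex structures. This leaves open a global question. \emph{Which other phases does the family contain, and how are they related?}

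For the mirrors produced by Landau--Ginzburg transposition with diagonal groups, the answer is that the Calabi--Yau phases are birational (\cite{Sh, Ke}) and derived equivalent (\cite{FK}). In this paper we show that birationality fails for the extension of the construction to permutation groups. It fails already for two close relatives of the mirror quintic, and it fails in arbitrarily large dimension. Its place is taken by duality of abelian varieties.

\subsection{Diagonal symmetries}
Let $W$ be an invertible polynomial satisfying the Calabi--Yau condition. Let $H$ be a group of diagonal symmetries of determinant one which contains the grading element $\jw$. Berglund, H\"ubsch and Krawitz (\cite{BH, Kr}) attach to $(W,H)$ a transposed pair $(W^T,H^T)$, and the corresponding Calabi--Yau orbifolds have mirror Hodge numbers (\cite{ChR2}). Two polynomials with the same weights, both preserved by $H$, define deformation equivalent orbifolds, but their transposes may look quite different. Shoemaker's theorem (\cite{Sh}) says that the two mirrors are nevertheless birational.

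Transposition extends to groups generated by diagonal symmetries and permutations of the variables. The extension was proposed by Takahashi and developed by Ebeling and Gusein-Zade (\cite{EG}) and by Priddis, Ward and Williams (\cite{PWW}). One may then ask whether Shoemaker's theorem still holds.

\subsection{The two mirrors}
Fix a prime $p=2g+1\geq 5$ and let $\zeta=\exp(2\pi i/p)$. For $\psi^p\neq p^p$ consider the smooth hypersurface
\[
Q_\psi=\{W_\psi=0\}\subset\PP^{p-1},\qquad W_\psi=z_1^p+\dots+z_p^p-\psi z_1\cdots z_p ,
\]
and write $W=W_0$. The symmetries
\[
\rho(z)=(\zeta z_1,\zeta^2z_2,\dots,\zeta^pz_p),\qquad \sigma(z)=(z_2,\dots,z_p,z_1)
\]
are conjugate as matrices. Hence $(W,\br{\jw,\rho})$ and $(W,\br{\jw,\sigma})$ describe the same family of Calabi--Yau manifolds. For $p=5$ this is the family of free $\ZZ/5$--quotients of the quintic. The transposed groups are
\begin{equation}\label{e:groups}
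G_1=\Big\{(\zeta^{k_1},\dots,\zeta^{k_p})\ \Big|\ \sum_j k_j\equiv\sum_j jk_j\equiv0 \bmod p\Big\},\qquad G_2=\SL_W\rtimes\br{\sigma},
\end{equation}
where $\SL_W$ is the group of diagonal symmetries of determinant one. Writing $\bar G=G/\br{\jw}$, we set
\[
\cX_\psi=[Q_\psi/\bar G_1],\qquad \cY_\psi=[Q_\psi/\overline{\SL}_W],\qquad \cZ_\psi=[Q_\psi/\bar G_2].
\]
The two mirrors are $\cX_\psi$ and $\cZ_\psi$. There are maps $\cX_\psi\to\cY_\psi\to\cZ_\psi$, each of degree $p$. For $p=5$ the middle term is the mirror quintic.

Our first result describes all three birationally. Let $K=\CC(h_2,\dots,h_g)$, and let $A$ be the Jacobian of the genus $g$ curve over $K$ given by
\begin{equation}\label{e:curve}
\Gamma:\quad w^2-cP(c)\,w+c=0,\qquad P(c)=c^g-\psi c^{g-1}+h_2c^{g-2}+\dots+h_g .
\end{equation}
It carries a $K$--rational point $\tau$ of order $p$.

\begin{theorem}[= Proposition~\ref{p:pi1} and Theorem~\ref{t:dual}]
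No $\cX_\psi$ is birational to any $\cZ_{\psi'}$. The orbifolds $\cX_\psi$, $\cY_\psi$ and $\cZ_\psi$ are birational to fibrations over $\CC^{g-1}$ with generic fibers
\[
(A/\br{\tau})^\vee,\qquad A,\qquad A/\br{\tau}
\]
respectively.
\end{theorem}

Although they are not birational, the two mirrors are phases of one theory in the sense of the LG/CY correspondence.

\begin{theorem}[= Theorem~\ref{t:GW}]
The ambient quantum connections of $\cX_\psi$ and $\cZ_\psi$ are identified by mirror transformations and analytic continuation.
\end{theorem}

For the quintic, the duality of the generic fibers extends to a global equivalence.

\begin{theorem}[= Theorem~\ref{t:main}]
Let $p=5$. Then $\cX_\psi$, $\cZ_\psi$ and their projective crepant resolutions all have equivalent derived categories. The Landau--Ginzburg models $(W_\psi,G_1)$ and $(W_\psi,G_2)$ have equivalent categories of graded matrix factorizations.
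\end{theorem}

Here $G_1$ is abelian of order $125$, while $G_2$ is non--abelian of order $3125$. We prove the derived equivalence only for $p=5$, and the comparison of Gromov--Witten theories only in genus zero. We do not decide whether the quintic itself has two non--birational mirrors.

\subsection{Related work}
Outside the setting of transposition, non--birational multiple mirrors are known from the Pfaffian--Grassmannian example (\cite{Ro, BC}). The first derived equivalent Calabi--Yau three--folds with different fundamental groups were predicted by Gross and Popescu (\cite{GP}) and established by Bak and Schnell (\cite{Ba, Sc}). They are also dual abelian fibrations, and Section~\ref{s:FM} uses the theorem of Bridgeland and Maciocia in the same way as Schnell does.

The transfer matrix of Section~\ref{s:jac} is that of the periodic Kac--van Moerbeke, or Volterra, lattice (\cite{KM}). Its linearization on a Jacobian, with the shift acting by a translation, is known in the theory of integrable systems (\cite{vMM, FV}). We include proofs because we need these statements over the non--closed field $K$. The new points are that the mirror quintic is a level set of this lattice, and that the two transposed groups \eqref{e:groups} correspond to an isogeny and its dual.

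\section{LG--models and their transposes}\label{s:LG}

Indices are taken modulo $p$. We write a diagonal symmetry $(\zeta^{k_1},\dots,\zeta^{k_p})$ additively as $k\in(\ZZ/p)^p$. Thus $\jw=(1,\dots,1)$, $\rho=(1,2,\dots,p)$ and $\SL_W=\{k\,|\,\sum k_j=0\}$. Since $p$ is odd, both $\rho$ and $\sigma$ have determinant one.

\subsection{Two presentations of one manifold}
For the Fermat polynomial $W^T=W$, and transposition takes the following form.

\begin{definition}[\cite{EG, PWW}]
Let $S$ be a group of permutations of the variables, and $N\subset(\ZZ/p)^p$ an $S$--invariant subgroup. The \emph{transpose} of $N\rtimes S$ is $N^\perp\rtimes S$, where $N^\perp$ is taken with respect to the standard dot product.
\end{definition}

Put $H_1=\br{\jw,\rho}$ and $H_2=\br{\jw,\sigma}$. Then $H_1^T=G_1$ and $H_2^T=G_2$. The fixed space of $\sigma$ has dimension $1\equiv p \bmod 2$, so $\br\sigma$ satisfies the parity condition of \cite{EG}.

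For a finite group $H$ of matrices, let $\cM(H)$ be the space of $H$--invariant forms $F$ of degree $p$, up to scale, for which $Q_F=\{F=0\}$ is smooth. It is Zariski open in a projective space, hence connected.

\begin{prop}\label{p:def}
The matrix $(\zeta^{jk})_{j,k}$ induces an isomorphism $\cM(H_1)\cong\cM(H_2)$ which identifies the families $Q_F/\bar H_1$ and $Q_F/\bar H_2$. These quotients are smooth. In particular $Q_0/\bar H_1$ and $Q_0/\bar H_2$ are deformation equivalent.
\end{prop}

\begin{proof}
The columns of the matrix are eigenvectors of $\sigma$ with eigenvalues $\zeta,\zeta^2,\dots,\zeta^p$. So it conjugates $\sigma$ to $\rho$. The fixed points of $\rho$ on $\PP^{p-1}$ are the coordinate points. If $Q_F$ is smooth, then for each $j$ some monomial $z_j^{p-1}z_k$ occurs in $F$. If $F$ is $\rho$--invariant this forces $k=j$. Hence $Q_F$ contains no coordinate point, and the action is free.
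\end{proof}

\subsection{Fundamental groups}

\begin{lemma}\label{l:free}
No element of $G_2\setminus\SL_W$ has a fixed point on $Q_\psi$. Equivalently, $\br\sigma$ acts freely on the coarse space of $\cY_\psi$.
\end{lemma}

\begin{proof}
A fixed point satisfies $\zeta^{k_j}z_{j+m}=\mu z_j$ for all $j$, where $m\not\equiv0$, $\sum k_j=0$ and $\mu\neq0$. If one coordinate vanishes then all do, so none does. The product of the equations gives $\mu^p=1$. Therefore all the $z_j^p$ are equal, and we may scale them to $1$. Then $W_\psi(z)=p-\psi z_1\cdots z_p$ with $(z_1\cdots z_p)^p=1$. This is non--zero because $\psi^p\neq p^p$.
\end{proof}

\begin{prop}\label{p:pi1}
A smooth projective variety birational to $\cX_\psi$ is simply connected. One birational to $\cZ_\psi$ has fundamental group $\ZZ/p$. In particular $\cX_\psi$ and $\cZ_{\psi'}$ are never birational.
\end{prop}

\begin{proof}
The hypersurface $Q_\psi$ is simply connected. By Armstrong's theorem (\cite{Ar}), $\pi_1(Q_\psi/\bar G)$ is the quotient of $G$ by the subgroup generated by the elements having a fixed point. Resolving quotient singularities does not change the fundamental group (\cite[Theorem 7.8]{Ko2}), and $\pi_1$ is a birational invariant of smooth projective varieties.

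Identify $(\ZZ/p)^p$ with $\mathbb F_p[t]/(t-1)^p$ by $k\mapsto\sum k_jt^j$. Then $\SL_W$ is the ideal generated by $t-1$, and $G_1$ is the ideal generated by $(t-1)^2$. As groups they are generated by the elements $t^j(t-1)$ and $t^j(t-1)^2$ respectively. Each of these has at least $p-3\geq2$ zero entries. It therefore fixes a line of $\PP^{p-1}$ pointwise, and this line meets $Q_\psi$. So $G_1$ and $\SL_W$ are generated by elements with fixed points. Lemma~\ref{l:free} completes the proof.
\end{proof}

\subsection{Function fields}
Put $x_j=z_j^p/(z_1\cdots z_p)$. These functions generate the group of $\SL_W$--invariant Laurent monomials of degree zero. Thus $\cY_\psi$ is birational to the irreducible variety
\[
U=\{x\in(\CC^*)^p\ |\ x_1\cdots x_p=1,\ \ x_1+\dots+x_p=\psi\}
\]
of dimension $2g-1$, on which $\sigma$ acts by shifting the coordinates. The monomial $v=\prod_{j=1}^p z_j^{\,j-g-1}$ has degree zero. An element $k\in\SL_W$ multiplies it by $\zeta^{\sum jk_j}$, and the kernel of this character is $G_1$. We obtain
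\begin{equation}\label{e:fields}
\CC(\cZ_\psi)=\CC(U)^\sigma,\qquad \CC(\cX_\psi)=\CC(U)(v),\qquad v^p=u:=\prod_{j=1}^p x_j^{\,j}.
\end{equation}

\section{The mirror quintic as a family of Jacobians}\label{s:jac}

The calculation is the same for all $p$, so we do not yet specialize to the quintic.

\subsection{The spectral curve}
Consider the curve $\Gamma$ of \eqref{e:curve}. It is a double cover of the $c$--line with discriminant $c\,(cP^2-4)$, of degree $2g+2$. At a multiple root we would have $cP^2=4$ and $P=-2cP'$, hence $c^3P'(c)^2=1$. The last equation does not involve $h_g$ and has finitely many solutions. Each of them determines $h_g$ through $P=-2cP'$. So for generic $h=(h_2,\dots,h_g)$ the discriminant is square--free. The affine curve is then smooth, and its smooth completion, also denoted $\Gamma$, has genus $g$.

Three $K$--rational points of $\Gamma$ will be used. At $O=(0,0)$ the function $w$ is a local parameter. At the two points $\infty_\pm$ over $c=\infty$ we have $w\sim c^{g+1}$ and $w\sim c^{-g}$ respectively. Thus
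\[
\dv(c)=2O-\infty_+-\infty_-,\qquad \dv(w)=O+g\,\infty_--(g+1)\infty_+ .
\]
Define $\tau=[O-\infty_+]\in A(K)$. The first formula gives
\begin{equation}\label{e:2tau}
[\infty_--\infty_+]=2\tau ,
\end{equation}
and the second then gives $(2g+1)\tau=0$. Since $g>0$, the point $\tau$ has order exactly $p$. We will also need the function $\nu=w^2/c=Pw-1$. It satisfies
\begin{equation}\label{e:nu}
\dv(\nu)=p\,(\infty_--\infty_+),\qquad \nu(O)=-1 .
\end{equation}

\subsection{The transfer matrix}
Given $x\in U$, define polynomials in a variable $\lambda$ by
\begin{equation}\label{e:rec}
S_0=0,\qquad S_1=1,\qquad S_{j+1}=\lambda S_j-x_jS_{j-1}.
\end{equation}
For $j\geq1$, $S_j$ is monic of degree $j-1$, and is even or odd according to its degree. Write $S^\sigma_j$ for the same polynomials evaluated at $\sigma x$. Let
\[
T_j=\begin{pmatrix}\lambda&-x_j\\1&0\end{pmatrix},\qquad
M(x)=T_p\cdots T_1=\begin{pmatrix}S_{p+1}&-x_1S^\sigma_p\\ S_p&-x_1S^\sigma_{p-1}\end{pmatrix}.
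\]
Set $c=\lambda^2$ and introduce four polynomials in $c$:
\[
a=\lambda S_{p+1},\qquad b=S_p,\qquad b^\sigma=S_p^\sigma,\qquad d=-x_1\lambda S^\sigma_{p-1}.
\]
The polynomials $b$ and $b^\sigma$ are monic of degree $g$, and $b(0)=\pm x_2x_4\cdots x_{2g}\neq0$. Both $a$ and $d$ are divisible by $c$, and
\[
a=c^{g+1}-(x_2+\dots+x_p)c^g+\cdots,\qquad d=-x_1c^g+\cdots .
\]
Therefore $a+d=cP(c)$ with $P$ of the form \eqref{e:curve}. This defines a morphism $h:U\to\CC^{g-1}$. Because $M(\sigma x)=T_1M(x)T_1^{-1}$ has the same trace as $M(x)$, the map $h$ is $\sigma$--invariant. For $p=5$ it is the single function
\[
h_2=x_1x_3+x_2x_4+x_3x_5+x_4x_1+x_5x_2 .
\]

The identity $\det M=x_1\cdots x_p=1$ reads $c-ad=x_1c\,b\,b^\sigma$. Hence
\begin{equation}\label{e:factor}
w^2-cPw+c=(w-a)(w-d)+x_1c\,b\,b^\sigma .
\end{equation}
In particular
\[
D(x):=\{\,b(c)=0,\ w=a(c)\,\}
\]
is a subscheme of length $g$ of the curve with parameters $h(x)$.

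\begin{prop}\label{p:jac}
The map $h$ is dominant, and $x\mapsto[D(x)-g\,\infty_+]$ induces an isomorphism $\CC(U)\cong K(A)$ over $K$.
\end{prop}

\begin{proof}
We first check that $D(x)$ determines $x$. It determines $b$ and the residue of $a$ modulo $b$. As $b(0)\neq0$, it determines $a/c$ modulo $b$. Both $a/c$ and $b$ are monic of degree $g$, so we recover $a$. We now know $S_{p+1}$ and $S_p$. The relation $x_jS_{j-1}=\lambda S_j-S_{j+1}$ gives $x_j$ and the monic polynomial $S_{j-1}$ for $j=p,\dots,2$ in turn. Finally $x_1=(x_2\cdots x_p)^{-1}$.

Let $U^\circ\subset U$ be the open set where $b$ has distinct roots. It is non--empty. Indeed $b$ depends only on $x_2,\dots,x_{p-1}$, and any non--zero values of these extend to a point of $U$, since only the sum and product of $x_1$ and $x_p$ are then prescribed. For positive values, $S_p$ is the characteristic polynomial of a real symmetric tridiagonal matrix with off--diagonal entries $\sqrt{x_j}$. Such a matrix has simple eigenvalues.

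Given $h$ and a square--free $b$, there are at most $2^g$ possibilities for $D(x)$. So the map $(h,b):U^\circ\to\CC^{g-1}\times\CC^g$ has finite fibers. By dimension it is dominant, and hence so is $h$.

Over the open set of $h$ where the curve is smooth, its relative $g$th symmetric power is irreducible of dimension $2g-1$. The map $x\mapsto D(x)$ is an injective morphism to it from a dense open subset of $U$, and is therefore birational. The Abel--Jacobi map $\Sym^g\Gamma\to A$ is birational as well.
\end{proof}

\subsection{The cyclic permutation}

\begin{prop}\label{p:shift}
Under Proposition~\ref{p:jac}, $\sigma$ acts on $A$ as translation by $-\tau$.
\end{prop}

\begin{proof}
The recursion \eqref{e:rec} at $\sigma x$ gives $S^\sigma_{p+1}=\lambda S^\sigma_p-x_1S^\sigma_{p-1}$. Multiplying by $\lambda$, we find that the polynomial $a$ at $\sigma x$ equals $cb^\sigma+d$. Thus
\[
D(\sigma x)=\{\,b^\sigma=0,\ w=d\,\}.
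\]
The hyperelliptic involution $\iota:w\mapsto cP-w$ sends $D(x)$ to $\{b=0,\ w=d\}$.

By \eqref{e:factor}, the zero scheme of $w-d$ on the affine curve is $\{c\,b\,b^\sigma=0,\ w=d\}$. As a divisor this is $O+\iota D(x)+D(\sigma x)$. The zero divisor of $b$ is $D(x)+\iota D(x)$. The quotient $(w-d)/b$ has a simple pole at $\infty_+$, and takes the value $x_1\neq0$ at $\infty_-$. We conclude that
\[
\dv\Big(\frac{w-d}{b}\Big)=D(\sigma x)-D(x)+O-\infty_+ .\qedhere
\]
\end{proof}

\subsection{The diagonal symmetry}
By \eqref{e:fields}, $\cX_\psi$ is obtained from $\cY_\psi$ by extracting a $p$th root of $u$. We now express $u$ in terms of the curve.

\begin{lemma}\label{l:norm}
As functions on $\Sym^g\Gamma$, we have $u(q_1+\dots+q_g)=\pm\,\nu(q_1)\cdots\nu(q_g)$.
\end{lemma}

\begin{proof}
Let $\pm\lambda_1,\dots,\pm\lambda_g$ be the roots of $S_p$. At the point of $D(x)$ with $c=\lambda_i^2$, the function $\nu=w^2/c$ takes the value $S_{p+1}(\lambda_i)^2$. Since $S_{p+1}$ is odd, the product of these values is, up to sign, the resultant $\Res(S_p,S_{p+1})$. Evaluating \eqref{e:rec} at the $j-1$ roots of $S_j$ gives
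\[
\Res(S_j,S_{j+1})=\pm\, x_j^{\,j-1}\Res(S_{j-1},S_j).
\]
Hence $\Res(S_p,S_{p+1})=\pm\prod_jx_j^{\,j-1}$. This equals $\pm u$ because $x_1\cdots x_p=1$.
\end{proof}

\begin{prop}\label{p:cover}
The field $K(A)(v)$ is isomorphic over $K$ to the function field of $(A/\br\tau)^\vee$.
\end{prop}

\begin{proof}
Let $\Theta_\pm\subset A$ be the image of $\infty_\pm+\Sym^{g-1}\Gamma$. These are theta divisors, and $\Theta_-=\Theta_++2\tau$ by \eqref{e:2tau}. Lemma~\ref{l:norm} and \eqref{e:nu} give
\[
\dv_A(u)=p\,(\Theta_--\Theta_+).
\]
Put $\cL=\cO_A(\Theta_--\Theta_+)$. The principal polarization $A\cong A^\vee$ sends $-2\tau$ to $\cL$. Since $p$ is odd, it identifies $\br\tau$ with $\br{\cL}$. In particular $\cL$ has order exactly $p$, even over $\bar K$.

Let $f:A'\to A$ be the normalization of $A$ in $K(A)(v)$. It is the cyclic cover defined by $\cL$ and the trivialization $u$ of $\cL^{\otimes p}$. So $f$ is \'etale of degree $p$, the variety $A'$ is geometrically connected, and $f^*\cL$ is trivial.

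We claim that $A'$ has a $K$--point. By Lemma~\ref{l:norm} and \eqref{e:nu}, $u$ is regular at the $K$--point $gO$ of $\Sym^g\Gamma$, with value $\pm1$. Near this point the pullback of $f$ to $\Sym^g\Gamma$ is given by $v^p=u$, and the equation $v^p=\pm1$ has a solution in $K$. This proves the claim.

By the Serre--Lang theorem (\cite[\S18]{Mu}), $A'$ is an abelian variety with this point as origin. Up to a translation, $f$ is an isogeny of degree $p$. Translations act trivially on $\Pic^0$, so the dual isogeny is $f^*:A^\vee\to(A')^\vee$. It has degree $p$ and kills $\cL$. Therefore
\[
(A')^\vee\cong A^\vee/\br\cL\cong A/\br\tau .\qedhere
\]
\end{proof}

Combining \eqref{e:fields} with Propositions~\ref{p:jac}, \ref{p:shift} and \ref{p:cover}, we have proved the following.

\begin{theorem}\label{t:dual}
The function fields of $\cX_\psi$, $\cY_\psi$ and $\cZ_\psi$ are those of the abelian varieties $(A/\br\tau)^\vee$, $A$ and $A/\br\tau$ over $K$.
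\end{theorem}

\section{Gromov--Witten theory of the two mirrors}\label{s:GW}

Gromov--Witten invariants do not depend on $\psi$, so in this section we omit it.

\subsection{The mirror theorem for diagonal groups}
Let $G$ be a group with $\jw\in G\subset\SL_W$, and let $\mathcal V=[Q/\bar G]$. The \emph{ambient cohomology} $H^*_{amb}(\mathcal V)$ is the image in $H^*_{CR}(\mathcal V)$ of the Chen--Ruan cohomology of $[\PP^{p-1}/\bar G]$. Consider the trivial bundle with this fiber over a neighborhood of the large radius limit in $H^2_{amb}(\mathcal V)$. We equip it with the Dubrovin connection and the filtration by degree, and call the result the \emph{ambient quantum connection}.

On the other side, let $\VV(H)$ be the variation of Hodge structure over $\cM(H)$ with fibers $H^{p-2}(Q_F,\CC)^H$.

The fan of the toric orbifold $[\PP^{p-1}/\bar G]$ lies in the lattice $\Lambda_G$ of $G^T$--invariant Laurent monomials of degree zero. The lattice points of its fan polytope are the $G^T$--invariant monomials of degree $p$, divided by $z_1\cdots z_p$. The Batyrev mirror family of $\mathcal V$ is therefore the family of quotients of the $Q_F$ by $G^T$, for $F\in\cM(G^T)$. Iritani's mirror isomorphism specializes as follows.

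\begin{theorem}[{\cite[Theorem 6.9]{Ir}}]\label{t:Ir}
Suppose that the lattice points of the fan polytope generate $\Lambda_G$. For real $s\gg0$ there is a neighborhood of $W_s$ in $\cM(G^T)$, and a mirror map $\varsigma$ from it to $H^2_{amb}(\mathcal V)$, along which the ambient quantum connection pulls back to $\VV(G^T)$. The isomorphism sends a multiple $I_0\cdot1$ of the unit to the residue form of $F$. Both $\varsigma$ and the function $I_0$ are read off from the $I$--function of the toric data.
\end{theorem}

Here $F$ is scaled so that the coefficient of $z_1\cdots z_p$ is $-1$. The leading terms of the $I$--function show that $\varsigma$ is a submersion.

The hypothesis holds in the two cases we need. Identify the Laurent monomials of degree zero with the augmentation ideal $\mathfrak a\subset\ZZ[t]/(t^p-1)$. For $G=\SL_W$ we have $\Lambda_G=\mathfrak a$, which is generated by the lattice points $t^j(t-1)$. For $G=G_1$ the lattice points $-t^j(t-1)^2$ generate $\mathfrak a^2\subset\Lambda_G$. Both of these lattices have index $p$ in $\mathfrak a$, so they are equal.

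\subsection{The permutation quotient}
By Lemma~\ref{l:free}, the $\ZZ/p$--cover $\cY\to\cZ$ is pulled back from an \'etale cover of coarse spaces. It follows that $H^*_{CR}(\cZ)=H^*_{CR}(\cY)^\sigma$, and we define $H^*_{amb}(\cZ):=H^*_{amb}(\cY)^\sigma$.

\begin{lemma}\label{l:lift}
The ambient quantum connection of $\cZ$ is the $\sigma$--invariant part of that of $\cY$, restricted to $H^2_{amb}(\cY)^\sigma$.
\end{lemma}

\begin{proof}
The coarse curve of a genus zero twisted stable map to $\cZ$ is simply connected, so the map lifts to $\cY$. Hence the moduli stack of genus zero maps to $\cY$, taken over all classes lying above a given one, is a $\ZZ/p$--torsor over the moduli stack of maps to $\cZ$. The obstruction theories agree because $\cY\to\cZ$ is \'etale. So on invariant classes, both the genus zero correlators and the pairing of $\cY$ are $p$ times those of $\cZ$. The quantum products therefore coincide.
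\end{proof}

\begin{lemma}\label{l:equiv}
For $G=\SL_W$, the mirror map and the isomorphism of Theorem~\ref{t:Ir} are $\sigma$--equivariant.
\end{lemma}

\begin{proof}
The toric data are symmetric under $\sigma$, and $W_s$ is a fixed point. So $\varsigma$ is equivariant and $I_0$ is invariant near $W_s$. The residue form is equivariant because $\det\sigma=1$. Thus the isomorphism and its conjugate by $\sigma$ are two flat isomorphisms which agree on the residue form.

By Griffiths' description, the Hodge graded pieces of $\VV(\br\jw)$ are the parts of the Jacobian ring of $F$ whose degrees are divisible by $p$. Differentiation along $\cM(\br\jw)$ acts on them as multiplication by forms of degree $p$. So the derivatives of the residue form span $\VV(\br\jw)$, and the two isomorphisms are equal.
\end{proof}

\begin{theorem}\label{t:GW}
There are two non--empty open subsets of the connected manifold $\cM(H_1)$, with submersions to $H^2_{amb}(\cX)$ and $H^2_{amb}(\cZ)$ respectively, along which the ambient quantum connections of $\cX$ and $\cZ$ pull back to $\VV(H_1)$. In particular the two are related by analytic continuation.
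\end{theorem}

\begin{proof}
For $\cX$ this is Theorem~\ref{t:Ir} with $G=G_1$.

For $\cZ$, apply that theorem with $G=\SL_W$. Near $W_s$, the fixed locus of $\sigma$ in $\cM(\br\jw)$ is $\cM(H_2)$. Restrict to it and take $\sigma$--invariants, as Lemma~\ref{l:equiv} allows. An equivariant submersion restricts to a submersion of fixed loci. By Lemma~\ref{l:lift}, the ambient quantum connection of $\cZ$ pulls back to $\VV(H_2)$. Proposition~\ref{p:def} identifies $\VV(H_2)$ with $\VV(H_1)$.
\end{proof}

\begin{remark}
In the coordinates of $\cM(H_1)$, the two large radius limits are the forms
\[
z_1\cdots z_p\qquad\text{and}\qquad\prod_{k=1}^p\Big(\sum_{j=1}^p\zeta^{jk}z_j\Big).
\]
Each defines a union of $p$ hyperplanes. The symmetry $\rho$ preserves the hyperplanes of the first and permutes those of the second.
\end{remark}

\section{The Fourier--Mukai correspondence for the quintic}\label{s:FM}

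We now take $p=5$, so that $K=\CC(h_2)$ is the function field of $\PP^1$. By a \emph{Calabi--Yau three--fold} we mean a smooth projective three--fold $V$ with trivial canonical bundle and $H^1(\cO_V)=H^2(\cO_V)=0$. It need not be simply connected.

The groups $\bar G_1$, $\overline{\SL}_W$ and $\bar G_2$ preserve the holomorphic volume form of $Q_\psi$. By the theorem of Bridgeland, King and Reid (\cite{BKR}), the three quotients have projective crepant resolutions $X$, $Y$ and $Z$. These are Calabi--Yau three--folds, and
\begin{equation}\label{e:BKR}
D^b(X)\cong D^b(\cX_\psi),\qquad D^b(Z)\cong D^b(\cZ_\psi).
\end{equation}
We will also use Bridgeland's theorem (\cite{Br}) that birational smooth projective three--folds with trivial canonical bundle are derived equivalent.

\subsection{A fibered model}

\begin{lemma}\label{l:model}
Let $V$ be a Calabi--Yau three--fold whose function field is that of an abelian surface $B$ over $K$. Then $V$ is birational to a Calabi--Yau three--fold $V'$ with a morphism $V'\to\PP^1$ whose generic fiber is $B$.
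\end{lemma}

\begin{proof}
Choose a smooth projective three--fold over $\PP^1$ with generic fiber $B$, and run the minimal model program over $\PP^1$ (\cite{KoM}). Abelian surfaces contain no rational curves, so the generic fiber does not change. We obtain a $\QQ$--factorial terminal three--fold $V'\to\PP^1$ whose canonical divisor is nef on the fibers.

The volume form of $V$ defines an effective canonical divisor $E$ on $V'$. It is vertical, since $B$ has trivial canonical bundle. Zariski's lemma, applied on a general hyperplane section, shows that a vertical divisor which is nef on the fibers is a rational combination of whole fibers. The Kodaira dimension is zero, so $E=0$. Thus $V$ and $V'$ are birational minimal models. They are connected by flops, and three--fold flops preserve smoothness (\cite{Ko1}).
\end{proof}

Applying the lemma to $Y$ gives the following.

\begin{corollary}
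The mirror quintic has a smooth projective Calabi--Yau model fibered over $\PP^1$, whose generic fiber is the Jacobian of
\[
y^2=c^2(c^2-\psi c+h_2)^2-4c .
\]
The cyclic permutation of the coordinates acts as translation by a section of order five.
\end{corollary}

\subsection{The dual fibration}
We use the following case of a theorem of Bridgeland and Maciocia. A step in its proof is corrected in \cite{BI}.

\begin{theorem}[{\cite[Theorem 1.2]{BM}}]\label{t:BM}
Let $V\to\PP^1$ be a fibration of a Calabi--Yau three--fold in abelian surfaces, and let $\ell$ be a polarization of $V$. Let $\hat V$ be a three--dimensional irreducible component of the relative moduli space of $\ell$--stable sheaves, dominating $\PP^1$. Suppose that $\hat V$ is projective and that there is a universal sheaf on $\hat V\times V$. Then $\hat V$ is smooth, and the universal sheaf induces an equivalence $D^b(\hat V)\cong D^b(V)$.
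\end{theorem}

The flatness and equidimensionality assumed in \cite{BM} are automatic over a curve. The remaining hypotheses can be verified without knowing the singular fibers.

\begin{prop}\label{p:dual}
Let $V\to\PP^1$ be a Calabi--Yau three--fold whose generic fiber is an abelian surface $B$ over $K$. Then there is a smooth projective three--fold $\hat V$ with trivial canonical bundle and function field $K(B^\vee)$, such that $D^b(\hat V)\cong D^b(V)$.
\end{prop}

\begin{proof}
Let $F$ denote a smooth fiber. The origin of $B$ extends to a section $\Sigma\subset V$, and $F\cdot\Sigma=1$. Fix an ample line bundle $L$ on $V$, and put $n=\chi(L|_F)>0$.

We first choose the polarization. There are only finitely many non--zero effective divisors $\Delta$ which are strictly smaller than some fiber, because almost all fibers are integral. For such a $\Delta$ and an integer $0<k<n$, consider
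\[
\delta=\Delta-\tfrac knF\in H^2(V,\QQ).
\]
This class is non--zero, since $\delta\cdot\Sigma$ is not an integer. By the hard Lefschetz theorem and Poincar\'e duality, the quadratic form $\ell\mapsto\delta\cdot\ell^2$ does not vanish identically. Ample classes are Zariski dense in $H^2(V,\QQ)$, because $H^2(\cO_V)=0$. So we may choose a polarization $\ell$ with
\begin{equation}\label{e:generic}
\Delta\cdot\ell^2\neq\tfrac kn\,F\cdot\ell^2\qquad\text{for all such $\Delta$ and $k$.}
\end{equation}

Over an open subset of $\PP^1$, the fibration is an abelian scheme. Line bundles on its fibers are stable. Tensoring with $L$ embeds the dual abelian scheme as an open subset of the relative moduli space of $\ell$--semistable sheaves. Let $\hat V$ be the closure of this subset. It is projective and irreducible of dimension three, with function field $K(B^\vee)$.

We claim that every point of $\hat V$ is stable. Such a point is represented by a semistable sheaf $\mathcal E$ on a fiber $V_t$, which is a flat limit of line bundles on smooth fibers. So the support cycle of $\mathcal E$ is $V_t$, and $\chi(\mathcal E)=n$. Suppose that $\mathcal E$ is not stable. Then it has a subsheaf $\mathcal E'$ whose Hilbert polynomial is $r$ times that of $\mathcal E$, for some $0<r<1$. Comparing constant terms gives $r=k/n$ with $k=\chi(\mathcal E')\in\ZZ$. Comparing leading terms gives $\Delta\cdot\ell^2=r\,F\cdot\ell^2$, where $0<\Delta<V_t$ is the support cycle of $\mathcal E'$. This contradicts \eqref{e:generic}.

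Finally $\chi(\mathcal E\otimes^{\mathbf L}\cO_\Sigma)=F\cdot\Sigma=1$, so a universal sheaf exists by \cite[Theorem 4.6.5]{HL}. Theorem~\ref{t:BM} now shows that $\hat V$ is smooth and derived equivalent to $V$. An equivalence commutes with Serre functors, so $\hat V$ has trivial canonical bundle.
\end{proof}

\subsection{The main theorem}
Let $\MF(W_\psi,G)$ denote the category of matrix factorizations of $W_\psi$ which are equivariant for the group generated by $G$ and the scalars $\CC^*$. Since $W_\psi$ satisfies the Calabi--Yau condition, Orlov's theorem (\cite{Or}) in its equivariant form (see \cite{Hi}) gives
\begin{equation}\label{e:Orlov}
\MF(W_\psi,G)\cong D^b([Q_\psi/\bar G]).
\end{equation}

\begin{theorem}\label{t:main}
Let $p=5$ and $\psi^5\neq5^5$. The Calabi--Yau three--folds $X$ and $Z$ are not birational, and there are equivalences
\[
\MF(W_\psi,G_1)\cong D^b(\cX_\psi)\cong D^b(X)\cong D^b(Z)\cong D^b(\cZ_\psi)\cong\MF(W_\psi,G_2).
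\]
\end{theorem}

\begin{proof}
The first statement is Proposition~\ref{p:pi1}. By Theorem~\ref{t:dual} and Lemma~\ref{l:model}, $Z$ is birational to a Calabi--Yau three--fold $V\to\PP^1$ with generic fiber $A/\br\tau$. Let $\hat V$ be as in Proposition~\ref{p:dual}. By Theorem~\ref{t:dual} again, $\hat V$ is birational to $X$. Bridgeland's theorem then gives
\[
D^b(X)\cong D^b(\hat V)\cong D^b(V)\cong D^b(Z).
\]
The other equivalences are \eqref{e:BKR} and \eqref{e:Orlov}.
\end{proof}

\begin{remark}
Batyrev and Kreuzer (\cite{BK}) found that mirror symmetry for toric hypersurface three--folds exchanges the fundamental group and the Brauer group. In particular $\operatorname{Br}(X)\cong\ZZ/5$. The product of the orders of $H_1$ and $\operatorname{Br}$ is a derived invariant of Calabi--Yau three--folds (\cite{Ad}). Theorem~\ref{t:main} therefore gives $\operatorname{Br}(Z)=0$. So the exchange holds for the diagonal mirror of the quintic quotient and fails for the permutation mirror.
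\end{remark}

\end{document}
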